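\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{fundamental}{Theorem \ref{thm:fundamental}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Curves}{\mathcal{C}}
\newcommand{\Teich}{\mathcal{T}_{g,n}}
\newcommand{\TTh}{\overline{\mathcal{T}_{g,n}^{\mathrm{Th}}}}
\newcommand{\Tharm}{\overline{\mathcal{T}_{g,n}^{\mathrm{harm}}}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\SQD}{\mathrm{SQD}}
\newcommand{\BQD}{\mathrm{BQD}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}

\title[The harmonic maps compactification by length and area]
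{A length--area proof that the harmonic maps compactification is the
Thurston compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopf differentials of harmonic maps identify Teichm\"uller space with a vector
space of quadratic differentials. Wolf proved for closed surfaces, and Sakai for
punctured surfaces, that the radial compactification of this vector space is the
Thurston compactification. We give a short proof that covers both cases at once.
It compares hyperbolic lengths with intersection numbers by means of a pointwise
algebraic identity and the Cauchy--Schwarz inequality on an annulus.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be obtained by deleting $n\geq0$ points from a closed, connected,
oriented surface of genus $g$, where $3g-3+n>0$. Its \textit{Teichm\"uller space}
$\Teich$ consists of the isotopy classes of complete hyperbolic metrics of finite
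area on $S$.

Fix one such metric $\sigma$, and write $\QD(\sigma)$ for the space of integrable
holomorphic quadratic differentials on $(S,\sigma)$. To each $\rho\in\Teich$ one
attaches the Hopf differential $\Phi(\rho)$ of the harmonic diffeomorphism
$(S,\sigma)\to(S,\rho)$. By theorems of Wolf \cite{Wol89} and Lohkamp
\cite{Loh91}, this defines a homeomorphism $\Phi\colon\Teich\to\QD(\sigma)$.

Giving each ray of $\QD(\sigma)$ an endpoint produces the \textit{harmonic maps
compactification} $\Tharm$, whose boundary is the unit sphere $\SQD(\sigma)$. The
\textit{Thurston compactification} $\TTh$ is defined instead by the lengths of
simple closed geodesics, and its boundary is the space $\PMF$ of projective
measured foliations. Passing from a differential to its vertical foliation gives
a canonical identification $\overline{F_v}\colon\SQD(\sigma)\to\PMF$ of the two
boundaries.

The purpose of this paper is to give a simple proof of the following theorem,
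which is due to Wolf \cite{Wol89} for $n=0$ and to Sakai \cite{Sak23} for $n>0$.

\begin{maintheorem}
There is a homeomorphism $\overline{\Phi}\colon\TTh\to\Tharm$ which restricts to
$\Phi$ on $\Teich$ and to the inverse of $\overline{F_v}$ on $\PMF$.
\end{maintheorem}

We first recall the earlier proofs. Let $\Curves$ be the set of homotopy classes
of essential simple closed curves, and let $\beta q$ be the vertical measured
foliation of $4q$. Both Wolf and Sakai rely on a \textit{fundamental lemma} of
the form
\begin{equation}\label{eq:old}
 i(\beta\Phi(\rho),[\gamma])\leq\ell_\rho([\gamma])
 \leq k_0\,i(\beta\Phi(\rho),[\gamma])+\eta\qquad([\gamma]\in\Curves),
\end{equation}
in which $k_0\to1$ as $\|\Phi(\rho)\|\to\infty$, while
$\eta\|\Phi(\rho)\|^{-1/2}$ tends to zero (Wolf) or to a limit below a prescribed
$\varepsilon>0$ (Sakai). The difficulty lies in the upper bound. They use the
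Bochner equation and the maximum principle to show that the norm of the Beltrami
differential increases to $1$ along rays, away from the zeros of the Hopf
differential. They then build ``staircase'' representatives of $[\gamma]$ from
horizontal and vertical arcs, with uniform control as zeros collide. Punctures
require further surgery on the staircases, together with an exponential decay
estimate of Minsky \cite{Min92}. For closed surfaces there is also a route
through harmonic maps to $\R$-trees \cite{Wol95,DDW00,DW07}. As carried out in
\cite{DDW00}, it rests on the convergence theory of Korevaar and Schoen and on
Skora's theorem.

Our proof needs none of these tools. We establish the fundamental lemma in the
following form.

\begin{fundamental}
Given $[\gamma]\in\Curves$ and $\varepsilon>0$, there is a constant
$C=C(\sigma,[\gamma],\varepsilon)$ such that all $\rho\in\Teich$ satisfy
\[
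 0\leq\ell_\rho([\gamma])-i(\beta\Phi(\rho),[\gamma])
 \leq\varepsilon\|\Phi(\rho)\|^{1/2}+C .
\]
\end{fundamental}

The argument has two steps. First, if we subtract the square of the transverse
measure of $\beta\Phi(\rho)$ from the pull-back of $\rho$, what remains is a
\emph{conformal} metric on $(S,\sigma)$ of area at most $2\pi|\chi(S)|$
(Proposition~\ref{prop:split}). Second, a fixed band of parallel curves contains,
for each conformal metric of bounded area, a curve of bounded length
(Lemma~\ref{lem:band}). So it is enough to take any representative of $[\gamma]$
with nearly minimal transverse measure and thicken it to a band. The band may
contain zeros of the differential. It is compact, so no estimate near the
punctures is needed.

The ingredients have a history. The expression for the pull-back metric and the
lower bound on lengths are from \cite{Wol89}. The area bound restates the
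familiar comparison of the energy with $2\|\Phi(\rho)\|$ \cite{Wol89,Min92}.
Lemma~\ref{lem:band} is the classical length--area method
\cite[Chapter~4]{Ahl73}, which Minsky \cite{Min92} used to bound the energy from
below. The idea of tolerating an excess $\varepsilon$ of transverse measure
appears in \cite{Sak23}. The step that we have not seen elsewhere is to apply the
length--area method to the conformal remainder. It replaces both the pointwise
analysis and the staircases.

\section{Background}

We quote three results, Theorems \ref{thm:WL}, \ref{thm:HM} and \ref{thm:Th}.
They are the ones that set up the objects $\Phi$, $\overline{F_v}$ and $\TTh$ in
the statement of the Main Theorem, and \cite{Sak23} assumes them as well.

\subsection{Harmonic maps}

We regard $(S,\sigma)$ as a Riemann surface. The vector space $\QD(\sigma)$ is
finite-dimensional, and carries the norm $\|q\|=\int_S|q|$. For $q=\phi\,dz^2$
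and a tangent vector $v$, we write $q(v)=\phi\,dz(v)^2\in\mathbb{C}$.

\begin{theorem}[see \cite{Wol89} for $n=0$ and \cite{Loh91} for $n>0$]
\label{thm:WL}
For each complete hyperbolic metric $\rho$ of finite area on $S$, exactly one
harmonic diffeomorphism $h\colon(S,\sigma)\to(S,\rho)$ of finite energy is
isotopic to the identity. The assignment $\Phi(\rho)=(h^*\rho)^{2,0}$ is a
homeomorphism from $\Teich$ onto $\QD(\sigma)$.
\end{theorem}

From now on we represent each point of $\Teich$ by the metric $h^*\rho$, which we
again call $\rho$. In a conformal coordinate $z$ of $(S,\sigma)$ we then have
\begin{equation}\label{eq:metric}
 \rho=\phi\,dz^2+a\,|dz|^2+\bar\phi\,d\bar z^2,\qquad \Phi(\rho)=\phi\,dz^2,
\end{equation}
where $a$ is a positive function. By the Gauss--Bonnet theorem,
$\Area(\rho)=2\pi|\chi(S)|$. We shall make no further use of harmonicity.

\subsection{The two compactifications}

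By a \textit{curve} we mean a smooth immersion $c\colon\R/\Z\to S$. Its length in
a metric $\tau$ is denoted by $\ell_\tau(c)$. For $[\gamma]\in\Curves$, the length
$\ell_\rho([\gamma])$ is the infimum of $\ell_\rho(c)$ over the curves
$c\in[\gamma]$. Likewise, for a measured foliation $F$, the intersection number
$i(F,[\gamma])$ is the infimum of the transverse measures $i(F,c)$. (A reader who
prefers to take these infima over simple curves may read ``embedding'' for
``immersion'' throughout.)

Give $\R_{\geq0}^{\Curves}$ the product topology. Let $\MF$ be the space of
measured foliations on $S$, with one-pronged singularities allowed at the
punctures and with the zero foliation included. It is regarded as a subspace of
$\R_{\geq0}^{\Curves}$ through $F\mapsto i(F,\cdot)$. The \textit{vertical
foliation} $F_v(q)$ of $q\in\QD(\sigma)$ is the one with transverse measure
$|\re\sqrt q|$.

\begin{theorem}[\cite{HM79}; see \cite{Gar84,Gar87} for $n>0$]\label{thm:HM}
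The map $F_v\colon\QD(\sigma)\to\MF$ is a homeomorphism.
\end{theorem}

In particular, $i(\beta q,[\gamma])$ is continuous in $q$, where
$\beta q=F_v(4q)$. Every complex number $w$ satisfies
$(\re\sqrt{4w})^2=2|w|+2\re w$, so the transverse measure of a curve is
\begin{equation}\label{eq:measure}
 i(\beta q,c)=\int_0^1\bigl(2|q(\dot c(x))|+2\re q(\dot c(x))\bigr)^{1/2}\,dx .
\end{equation}
Note that $i(\beta(tq),\cdot)=t^{1/2}\,i(\beta q,\cdot)$ for $t\geq0$.

Let $\pi\colon\R_{\geq0}^{\Curves}-\{0\}\to P(\R_{\geq0}^{\Curves})$ be the
quotient by positive scalars. The quotient is Hausdorff: two distinct points are
separated by the map $\pi(u)\mapsto u|_A/\sum_Au$ for a suitable finite set
$A\subset\Curves$, and this map is continuous on the open set where $\sum_Au>0$.
Put $\PMF=\pi(\MF-\{0\})$ and $\ell_*(\rho)=\ell_\rho(\cdot)$.

\begin{theorem}[Thurston, see \cite{FLP12}]\label{thm:Th}
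The map $\ell_*\colon\Teich\to\R_{\geq0}^{\Curves}-\{0\}$ is continuous, and
$\pi\circ\ell_*$ is an embedding whose image is disjoint from $\PMF$.
\end{theorem}

The Thurston compactification is the subspace
\[
 \TTh=\pi\circ\ell_*(\Teich)\sqcup\PMF
\]
of $P(\R_{\geq0}^{\Curves})$. We do not need to know in advance that it is
compact.

Let $\BQD(\sigma)$ and $\SQD(\sigma)$ be the open unit ball and the unit sphere
of $\QD(\sigma)$. The harmonic maps compactification is the closed ball
\[
 \Tharm=\BQD(\sigma)\sqcup\SQD(\sigma),
\]
whose interior is identified with $\QD(\sigma)$ by $q\mapsto q/(1-\|q\|)$. (The
normalization in \cite{Sak23} differs from this one by a radial homeomorphism of
the closed ball that fixes the sphere pointwise.) By Theorem~\ref{thm:HM} and
homogeneity, the map
\[
 \overline{F_v}\colon\SQD(\sigma)\to\PMF,\qquad
 q\mapsto\pi(F_v(q))=\pi(\beta q),
\]
is a bijection.

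\section{Lengths under harmonic maps}

\subsection{Splitting of pull-back metrics}

We begin by showing that the length of a curve exceeds its transverse measure by
at most its length in a conformal metric of bounded area.

\begin{prop}\label{prop:split}
For each $\rho\in\Teich$ there is a continuous conformal metric $\tau_\rho$ on
$(S,\sigma)$ such that $\Area(\tau_\rho)\leq2\pi|\chi(S)|$ and, for every curve
$c$,
\begin{equation}\label{eq:curve}
 i(\beta\Phi(\rho),c)\leq\ell_\rho(c)
 \leq i(\beta\Phi(\rho),c)+\ell_{\tau_\rho}(c).
\end{equation}
\end{prop}

\begin{proof}
Relative to $|dz|^2$, the form \eqref{eq:metric} has eigenvalues $a\pm2|\phi|$,
and both are positive. Set
\[
 \tau_\rho=(a-2|\phi|)\,|dz|^2 .
\]
Neither $a|dz|^2$ nor $|\phi||dz|^2$ depends on the coordinate, so $\tau_\rho$ is
a continuous conformal metric on all of $S$. With $q=\Phi(\rho)$, formula
\eqref{eq:metric} becomes
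\[
 \|v\|_\rho^2=\bigl(2|q(v)|+2\re q(v)\bigr)+\|v\|_{\tau_\rho}^2 .
\]
Both summands are nonnegative. Hence $\tau_\rho\leq\rho$, and so
$\Area(\tau_\rho)\leq\Area(\rho)=2\pi|\chi(S)|$. To obtain \eqref{eq:curve},
apply $\sqrt X\leq\sqrt{X+Y}\leq\sqrt X+\sqrt Y$ to the two summands, integrate
along $c$, and use \eqref{eq:measure}.
\end{proof}

\subsection{Length of parallel curves}

A bound on the area does not control the length of a given curve, but it does
control the shortest curve in a band.

\begin{lemma}\label{lem:band}
Let $\delta>0$, let $f\colon\R/\Z\times[0,\delta]\to S$ be a smooth immersion,
and put $c_s(x)=f(x,s)$. There is a constant $K=K(\sigma,f)$ such that every
continuous conformal metric $\tau$ on $(S,\sigma)$ satisfies
\[
 \min_{0\leq s\leq\delta}\ell_\tau(c_s)^2\leq K\Area(\tau).
\]
\end{lemma}

\begin{proof}
Write $J_\tau\,dx\,ds$ for the pull-back under $f$ of the area element of $\tau$.
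Since $f$ is an immersion of a compact surface, there are constants $m$ and $k$
such that $f$ is at most $m$-to-one and
$\|\partial_xf\|_\sigma^2\leq kJ_\sigma$. A conformal change of metric multiplies
the two sides of this inequality by the same factor, so
$\|\partial_xf\|_\tau^2\leq kJ_\tau$ as well. By the Cauchy--Schwarz inequality,
\[
 \int_0^\delta\ell_\tau(c_s)^2\,ds
 \leq\int_0^\delta\!\!\int_0^1\|\partial_xf\|_\tau^2\,dx\,ds
 \leq k\int_0^\delta\!\!\int_0^1J_\tau\,dx\,ds
 \leq km\Area(\tau).
\]
Thus we may take $K=km/\delta$.
\end{proof}

\section{The identification of the two compactifications}

\subsection{The fundamental lemma}

\begin{theorem}\label{thm:fundamental}
Given $[\gamma]\in\Curves$ and $\varepsilon>0$, there is a constant
$C=C(\sigma,[\gamma],\varepsilon)$ such that all $\rho\in\Teich$ satisfy
\[
 0\leq\ell_\rho([\gamma])-i(\beta\Phi(\rho),[\gamma])
 \leq\varepsilon\|\Phi(\rho)\|^{1/2}+C .
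\]
\end{theorem}

\begin{proof}
For the lower bound, take the infimum over $c\in[\gamma]$ in the first inequality
of \eqref{eq:curve}.

For the upper bound, fix $q_0\in\SQD(\sigma)$ and choose a curve $c\in[\gamma]$
with $i(\beta q_0,c)<i(\beta q_0,[\gamma])+\varepsilon$. Let
$c_s(x)=\exp_{c(x)}(sN(x))$ be its parallel curves, where the exponential map and
the unit normal field $N$ are those of $\sigma$. For small $\delta>0$, the map
$(x,s)\mapsto c_s(x)$ is an immersion of $\R/\Z\times[0,\delta]$ into $S$, and
each $c_s$ belongs to $[\gamma]$. The strict inequality
\begin{equation}\label{eq:open}
 i(\beta q,c_s)<i(\beta q,[\gamma])+\varepsilon
\end{equation}
holds at $(q,s)=(q_0,0)$. Its left side is continuous in $(q,s)$, because the
integrand in \eqref{eq:measure} is continuous in $(q,s,x)$, even at the zeros of
$q$. Its right side is continuous by Theorem~\ref{thm:HM}. After decreasing
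$\delta$, we may therefore assume that \eqref{eq:open} holds for all
$s\in[0,\delta]$ and all $q$ in an open neighborhood $U$ of $q_0$ in
$\SQD(\sigma)$. Let $K$ be the constant of Lemma~\ref{lem:band} for this band,
and put $C_U=(2\pi|\chi(S)|K)^{1/2}$.

Suppose that $\Phi(\rho)=tq$ with $q\in U$ and $t=\|\Phi(\rho)\|\geq0$. By
Proposition~\ref{prop:split} and Lemma~\ref{lem:band}, there is an
$s\in[0,\delta]$, depending on $\rho$, with $\ell_{\tau_\rho}(c_s)\leq C_U$. Then
\eqref{eq:curve} and \eqref{eq:open} give
\[
 \ell_\rho([\gamma])\leq\ell_\rho(c_s)
 \leq t^{1/2}\,i(\beta q,c_s)+C_U
 \leq i(\beta\Phi(\rho),[\gamma])+\varepsilon t^{1/2}+C_U .
\]
Finitely many of the sets $U$ cover the compact sphere $\SQD(\sigma)$, and we let
$C$ be the largest of their constants $C_U$.
\end{proof}

\begin{remark}
Let $\eta$ be the infimum over $\varepsilon>0$ of the upper bound in
Theorem~\ref{thm:fundamental}. Then \eqref{eq:old} holds with $k_0=1$, and
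$\eta\|\Phi(\rho)\|^{-1/2}\to0$ as $\|\Phi(\rho)\|\to\infty$. This recovers the
fundamental lemmas of both \cite{Wol89} and \cite{Sak23}.
\end{remark}

\subsection{The extended homeomorphism}

\begin{proof}[Proof of the Main Theorem]
We construct the inverse of $\overline\Phi$. For $q\in\BQD(\sigma)$ put
$\rho_q=\Phi^{-1}\bigl(q/(1-\|q\|)\bigr)$, and define
$\Lambda\colon\Tharm\to\R_{\geq0}^{\Curves}-\{0\}$ by
\[
 \Lambda(q)=
 \begin{cases}
  (1-\|q\|)^{1/2}\,\ell_*(\rho_q)&\text{if }\|q\|<1,\\[2pt]
  i(\beta q,\cdot)&\text{if }\|q\|=1.
 \end{cases}
\]
This map is continuous on the open ball by Theorems \ref{thm:WL} and
\ref{thm:Th}. To treat the sphere, fix $[\gamma]\in\Curves$ and $\varepsilon>0$.
Applying Theorem~\ref{thm:fundamental} to $\rho_q$ and multiplying by
$(1-\|q\|)^{1/2}$, we get
\[
 0\leq\Lambda(q)([\gamma])-i(\beta q,[\gamma])
 \leq\varepsilon+C(1-\|q\|)^{1/2}\qquad(\|q\|<1).
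\]
As $\varepsilon$ is arbitrary, the difference in the middle tends to $0$ as
$\|q\|\to1$. It equals $0$ on the sphere, and $i(\beta q,[\gamma])$ is continuous
in $q$. Hence every coordinate of $\Lambda$, and so $\Lambda$ itself, is
continuous on the closed ball.

By Theorems \ref{thm:WL} and \ref{thm:Th}, $\pi\circ\Lambda$ maps $\BQD(\sigma)$
bijectively onto $\pi\circ\ell_*(\Teich)$. On $\SQD(\sigma)$ it is the bijection
$\overline{F_v}$ onto $\PMF$, and these two images are disjoint. Thus
$\pi\circ\Lambda\colon\Tharm\to\TTh$ is a continuous bijection from a compact
space to a Hausdorff space, and hence a homeomorphism. By construction, its
inverse $\overline\Phi$ agrees with $\Phi$ on $\Teich$ and with the inverse of
$\overline{F_v}$ on $\PMF$.
\end{proof}

\begin{remark}
As in \cite{Wol89,Sak23}, one recovers Thurston's theorem that $\TTh$ is a closed
ball, of dimension $\dim_{\R}\QD(\sigma)=6g-6+2n$. It also follows that the
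harmonic maps compactification of $\Teich$ is the same for every choice of
$\sigma$.
\end{remark}

\end{document}
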